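# Smooth structures on moduli spaces for bundles on a surface: an explicit inverse of the Wilson loop mapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\xi$ be a principal bundle over a closed oriented surface of genus $\ell$, with compact and possibly disconnected structure group $G$. A theorem of Huebschmann says that holonomy identifies the moduli space $N(\xi)$ of central Yang-Mills connections with a representation space $\mathrm{Rep}_\xi(\Gamma,G)$, and that it identifies their algebras of smooth functions. We give an elementary proof. To every point of $G^{2\ell}$ near the representations we attach a connection with that holonomy, by gluing a disc to a flat bundle on the punctured surface. This yields the inverse of the holonomy map and its smoothness in one step, at singular and non-singular points alike.

## Introduction

Suppose that a topological space is divided into smooth manifolds, its *pieces*. Following Huebschmann [11], we call an algebra of continuous functions on it a *smooth structure* if its members are smooth on every piece. A *diffeomorphism* between two such spaces is a homeomorphism that identifies the two algebras.

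Two examples arise from a principal bundle $\xi$ with compact structure group $G$ over a closed surface $\Sigma$ of genus $\ell$. The first is the moduli space $N(\xi)$ of central Yang-Mills connections, whose smooth functions come from gauge invariant functions on the space of *all* connections. The second is a space $\mathrm{Rep}_\xi(\Gamma,G)$ of conjugacy classes of solutions of an equation $\prod[a_j,b_j]=\exp X$, whose smooth functions come from invariant functions on *all* of $G^{2\ell}$. The correspondence between the two by holonomy is due to Atiyah and Bott [1], and to Huebschmann [7] for disconnected $G$. The main result of [11], Theorem 3.8 there, says that it is a diffeomorphism.

The proof in [11] takes the homeomorphism from [7]. It computes the derivative of the holonomy, compares twisted de Rham cohomology with group cohomology, embeds the Kuranishi models of [8] in $G^{2\ell}$, and patches the local results together. For connected $G$, Diez and Huebschmann [5, Theorems 7.1 and 10.1] later reworked the comparison for based gauge equivalence classes of smooth connections. Their tool is a Fréchet slice theorem resting on the Nash-Moser theorem.

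We write the inverse down instead. Because the smooth functions are defined on the ambient spaces, the inverse should be defined on a whole neighborhood of the solutions in $G^{2\ell}$. Any point $\chi$ of that neighborhood gives a flat bundle on the punctured surface, and its monodromy about the puncture has a preferred logarithm. The logarithm closes up the bundle, and a cutoff function closes up the connection. The resulting gauge equivalence class $S(\chi)$ depends smoothly on $\chi$. Hence a gauge invariant smooth function $f$ gives the invariant smooth function $f\circ S$, and this is what the theorem requires. No gauge slices, Hodge theory or compactness theorem for connections are used, and the homeomorphism is proved along the way.

The ingredients of the construction are known. Extending a flat bundle over a puncture by a logarithm of the monodromy is classical; see Deligne [4], and Brylinski and Foth [3] for families. Allowing the product of commutators to move and recording its logarithm is the idea behind the extended moduli spaces of Jeffrey [12] and Huebschmann [10]. Families of flat bundles parametrized by a representation space occur in Jeffrey [13] and Ramras [14]. Our contribution is the observation that such a family, taken over an open subset of $G^{2\ell}$, proves the theorem directly.

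Sections 1 and 2 fix the notation and prove the elementary facts about holonomy that we need. The theorem is stated in Section 3. Section 4 contains the construction, and Section 5 deduces that the two algebras correspond. Section 6 treats the pieces. The further results of [11], on local models and Zariski tangent spaces, are neither used nor reproved.

## 1. Preliminaries

Let $\Sigma$ be a closed connected oriented Riemannian surface of genus $\ell\ge0$, and let $\mathrm{vol}$ be its area form, scaled to have integral $1$. Let $G$ be a compact Lie group, with an invariant scalar product on its Lie algebra $\mathfrak g$. The Lie algebra $\mathfrak z$ of the centre of $G$ consists of the vectors fixed by $\mathrm{Ad}(G)$. Let $\xi\colon P\to\Sigma$ be a right principal $G$-bundle, and fix $Q\in\Sigma$ and a point $\widehat Q\in P$ above it.

We identify a connection $A$ with its connection form and write $K_A$ for its curvature. Let $\mathcal G(\xi)$ be the gauge group and $\mathcal A(\xi)$ the affine space of smooth connections. The latter may carry the $C^\infty$ topology or a Sobolev topology $H^k$ with $k>1$; both are finer than that of the supremum norm. For completions see (5.3). As in [11], a map from $\mathcal A(\xi)$ to a manifold is *smooth* if it is continuous and is smooth on each finite dimensional smooth submanifold.

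The holonomy of $A$ along a loop $w$ at $Q$, relative to a point $p$ above $Q$, is the element $\mathrm{Hol}_w(A)\in G$ such that the horizontal lift starting at $p$ ends at $p\,\mathrm{Hol}_w(A)$. Replacing $p$ by $pa$ changes it to $a^{-1}\mathrm{Hol}_w(A)a$. If $X\in\mathfrak z$ and $\nu$ is a real 1-form on the base, then $A+X\nu$ is again a connection, and

$$
K_{A+X\nu}=K_A+X\,d\nu,\qquad \mathrm{Hol}_w(A+X\nu)=\mathrm{Hol}_w(A)\exp\Big(-X\int_w\nu\Big).\tag{1.1}
$$

A connection is *central Yang-Mills* if $K_A$ takes values in $\mathfrak z$ and $d_A{*K_A}=0$. Let $\mathcal N(\xi)$ be the set of these connections. As in [11], we assume that it is non-empty.

**Lemma 1.2.** *There is an $X\in\mathfrak z$ such that $\mathcal N(\xi)=\{A\in\mathcal A(\xi): K_A=-X\,\mathrm{vol}\}$.*

*Proof.* On $\mathfrak z$-valued functions $d_A=d$. Hence $A$ is central Yang-Mills exactly when $K_A=-X\,\mathrm{vol}$ for some constant $X\in\mathfrak z$. The orthogonal projection $\mathrm{pr}\colon\mathfrak g\to\mathfrak z$ is invariant and kills brackets. For any two connections, $\mathrm{pr}(A'-A)$ is therefore a form on $\Sigma$, with differential $\mathrm{pr}\,K_{A'}-\mathrm{pr}\,K_A$. By Stokes' theorem, $X$ does not depend on $A$. ∎

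We keep this $X$ from now on.

Let $w_1,\dots,w_{2\ell}$ be smooth loops at $Q$ forming the 1-cells of the standard cell decomposition of $\Sigma$. Choose an open disc $D$ whose closure lies in the open 2-cell, with oriented coordinate $te^{2\pi i\theta}$, $0\le t<1$. Let $o$ be its centre, and put $\Sigma^\circ=\Sigma\setminus\{o\}$. The group $F=\pi_1(\Sigma^\circ,Q)$ is free on the classes $x_1,y_1,\dots,x_\ell,y_\ell$ of the loops. We compose loops from right to left, so that holonomy is multiplicative. The loops are labelled and oriented so that a positive circle about $o$, joined to $Q$ by a suitable path, represents

$$
r=[x_1,y_1]\cdots[x_\ell,y_\ell],\qquad [x,y]=xyx^{-1}y^{-1}.
$$

We identify $\mathrm{Hom}(F,G)$ with $G^{2\ell}$, and let $G$ act on it by conjugation.

Finally we fix three real forms. Let $\tau(t)$ be a smooth function that is $0$ near $t=0$ and $1$ for $t\ge\frac12$. Then $\alpha=\tau(t)\,d\theta$ is a smooth 1-form on $D$. Its differential extends by zero to a 2-form $\beta$ on $\Sigma$ with integral $1$. By de Rham's theorem there is a 1-form $\eta$ on $\Sigma$ such that

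$$
d\eta=\mathrm{vol}-\beta,\qquad \int_{w_j}\eta=0\quad(1\le j\le2\ell).\tag{1.3}
$$

The second condition is achieved by adding a closed form.

## 2. The holonomy

The *Wilson loop mapping* is

$$
\rho\colon\mathcal A(\xi)\to G^{2\ell},\qquad \rho(A)=\big(\mathrm{Hol}_{w_1}(A),\dots,\mathrm{Hol}_{w_{2\ell}}(A)\big),
$$

where the holonomies are taken relative to $\widehat Q$. If $\gamma\in\mathcal G(\xi)$ and $\gamma(\widehat Q)=\widehat Qx_\gamma$, then $\rho(\gamma A)=x_\gamma\rho(A)x_\gamma^{-1}$. We give $G$ and $G^{2\ell}$ the bi-invariant metrics determined by the scalar product.

**Lemma 2.1.** *The map $\rho$ is smooth, and there is a constant $C$ such that*

$$
\mathrm{dist}\big(\rho(A),\rho(A')\big)\le C\,\|A'-A\|_\infty .\tag{2.2}
$$

*Proof.* Let $v\colon[0,1]\to P$ be the $A$-horizontal lift of $w_j$ from $\widehat Q$. The $A'$-horizontal lift is $vg$, where

$$
\dot g\,g^{-1}=-(A'-A)(\dot v),\qquad g(0)=1.
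$$

Thus $\mathrm{Hol}_{w_j}(A')=\mathrm{Hol}_{w_j}(A)\,g(1)$, and the path $g$ has length at most $\mathrm{length}(w_j)\,\|A'-A\|_\infty$. This proves (2.2), and hence continuity. Smoothness on a finite dimensional submanifold is the smooth dependence of solutions of an ordinary differential equation on parameters. ∎

The next lemma is classical, cf. [1, §6] and [7].

**Lemma 2.3.** *Let $A$ and $A'$ be connections with curvature $-X\,\mathrm{vol}$ on principal $G$-bundles $E$ and $E'$ over $\Sigma$. Let $\chi,\chi'\in\mathrm{Hom}(F,G)$ be given by their holonomies along the $w_j$, relative to points $p$ and $p'$ above $Q$.*

1. *We have $\chi(r)=\exp X$.*
2. *If $\chi=\chi'$, there is exactly one isomorphism $E\to E'$ over $\Sigma$ that carries $p$ to $p'$ and $A$ to $A'$.*

*Proof.* (1) By (1.1) and (1.3), the connection $B=A+X\eta$ has holonomies $\chi$ and curvature $-X\beta$. It is flat outside the disc $t\le\frac12$, so $\chi(r)$ is conjugate to the holonomy of $B$ around the circle $t=\frac34$. Over $D$ the connection $B+X\alpha$ is flat, and so has trivial holonomy around that circle. The integral of $\alpha$ over the circle is $1$. By (1.1), the holonomy of $B$ is therefore the central element $\exp X$.

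(2) Consider the bundle over $\Sigma$ whose fibre at $x$ is the set of $G$-isomorphisms $\varphi\colon E_x\to E'_x$. The parallel transports $T$ and $T'$ of $A$ and $A'$ induce on it the transport $\varphi\mapsto T'\varphi T^{-1}$. Its horizontal sections are the isomorphisms that carry $A$ to $A'$.

In local trivializations with connection forms $a$ and $a'$, and in matrix notation, a section $g$ is horizontal when $dg=ga-a'g$. The integrability condition is $gK_A=K_{A'}g$, which holds for all $g$ because $X$ is central. So the transport is flat. If $\chi=\chi'$, the fibre isomorphism with $p\mapsto p'$ is fixed by transport along the $w_j$, and these generate $\pi_1(\Sigma,Q)$. It therefore extends to a unique global horizontal section. ∎

## 3. The main result

Let $\Gamma=F/[F,R]$, where $R$ is the normal closure of $r$. By (2.3)(1), $\rho(A)$ factors through $\Gamma$ whenever $A\in\mathcal N(\xi)$. Put

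$$
\mathrm{Hom}_\xi(\Gamma,G)=G\cdot\rho(\mathcal N(\xi))\subseteq G^{2\ell}.
$$

If $\gamma\mapsto x_\gamma$ maps $\mathcal G(\xi)$ onto $G$, as it does for connected $G$, this is just $\rho(\mathcal N(\xi))$. In general the conjugates must be included so that $G$ acts. The spaces to be compared are

$$
N(\xi)=\mathcal N(\xi)/\mathcal G(\xi),\qquad \mathrm{Rep}_\xi(\Gamma,G)=\mathrm{Hom}_\xi(\Gamma,G)/G,
$$

with their quotient topologies. The map $\rho$ induces a continuous map $\rho_\flat\colon N(\xi)\to\mathrm{Rep}_\xi(\Gamma,G)$.

The two algebras are those of [11, (3.5) and (3.6)]:

- $C^\infty(N(\xi))$ consists of the functions induced by $\mathcal G(\xi)$-invariant smooth functions on $\mathcal A(\xi)$.
- $C^\infty(\mathrm{Rep}_\xi(\Gamma,G))$ consists of the functions induced by $G$-invariant smooth functions on $G^{2\ell}$.

The *orbit type* of $[\chi]$ is the conjugacy class of the stabilizer of $\chi$ in $G$. That of $[A]$ is the conjugacy class of the subgroup $\{x_\gamma:\gamma A=A\}$ of $G$. The *pieces* of either space are the connected components of the sets of constant orbit type.

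**Theorem 3.1** (Huebschmann [11, Theorem 3.8]). *The two algebras are smooth structures for these decompositions, and $\rho_\flat$ is a diffeomorphism. In detail:*

1. *The map $\rho_\flat$ is a homeomorphism.*
2. *Composition with $\rho_\flat$ is an isomorphism from $C^\infty(\mathrm{Rep}_\xi(\Gamma,G))$ onto $C^\infty(N(\xi))$.*
3. *The map $\rho_\flat$ carries pieces onto pieces. The pieces are smooth manifolds, and the members of the two algebras are smooth on them.*

We prove (1) and (2) in Section 5, and (3) in Section 6.

## 4. Connections with prescribed holonomies

Choose $\varepsilon>0$ such that $\exp$ maps the open ball of radius $\varepsilon$ in $\mathfrak g$ diffeomorphically onto an open set $O\subseteq G$, and write $\log$ for the inverse. Put

$$
U=\{\chi\in G^{2\ell}:\chi(r)\exp(-X)\in O\},\qquad Y(\chi)=X+\log\big(\chi(r)\exp(-X)\big).\tag{4.1}
$$

Since $X$ is central, the open set $U$ is $G$-invariant, the smooth map $Y\colon U\to\mathfrak g$ is equivariant, and $\exp Y(\chi)=\chi(r)$. Every solution of $\chi(r)=\exp X$ lies in $U$, and these solutions are the points where $Y(\chi)=X$.

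**Proposition 4.2.** *There is a smooth principal $G$-bundle $\mathbf P$ over $U\times\Sigma$ whose restrictions $P_\chi$ to $\{\chi\}\times\Sigma$ carry points $p_\chi$ above $Q$ and connections $A_\chi$, both smooth in $\chi$, with the following properties.*

1. *The holonomies of $A_\chi$ along the $w_j$, relative to $p_\chi$, are given by $\chi$.*
2. *The curvature of $A_\chi$ is $-X\,\mathrm{vol}+(X-Y(\chi))\,\beta$.*
3. *Conjugate points of $U$ give isomorphic pairs $(P_\chi,A_\chi)$.*

*Proof.* Let $\widetilde\Sigma^\circ$ be the universal covering of $\Sigma^\circ$, with base point $\widetilde Q$. The group $F$ acts on it from the right, and the lift of a loop $w$ from $\widetilde Q$ ends at $\widetilde Q\cdot[w]$. Over $\Sigma^\circ$, let $P_\chi$ be the flat bundle

$$
(\widetilde\Sigma^\circ\times G)/F,\qquad [zx,g]=[z,\chi(x)g]\quad(x\in F),
$$

and let $p_\chi=[\widetilde Q,1]$. Its holonomy relative to $p_\chi$ is $\chi$.

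Since the circle about $o$ represents $r$, the polar coordinates on $D\setminus\{o\}$ lift to a map $\lambda\colon(0,1)\times\mathbb R\to\widetilde\Sigma^\circ$ with $\lambda(t,\theta+1)=\lambda(t,\theta)\,r$. Write $Y=Y(\chi)$. As $\chi(r)=\exp Y$, the expression

$$
\sigma_\chi(t,\theta)=[\lambda(t,\theta),\exp(-\theta Y)]
$$

has period $1$ in $\theta$, so it is a section over $D\setminus\{o\}$. Extend $P_\chi$ over $\Sigma$ by gluing in $D\times G$, identifying the unit section with $\sigma_\chi$.

In the trivialization $\sigma_\chi$, the flat connection has the form $-Y\,d\theta$. Over $D$, replace this by $-Y\alpha$, which is smooth at $o$ and agrees with it for $t\ge\frac12$. We obtain a connection $B_\chi$ on $P_\chi$. Its curvature is $-Y\beta$, because $[Y,Y]=0$. Its holonomies along the $w_j$ are still $\chi$, because these loops avoid $D$. Now put

$$
A_\chi=B_\chi-X\eta .
$$

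Properties (1) and (2) follow from (1.1) and (1.3).

The $F$-action, the gluing section and the connection forms are all smooth jointly in $\chi$ and the other variables. Performing the same quotient and gluing over $U\times\Sigma$ therefore gives $\mathbf P$, with $p_\chi$ and $A_\chi$ smooth in $\chi$.

For (3), let $\chi'=a\chi a^{-1}$. The map $[z,g]\mapsto[z,ag]$ is an isomorphism of the flat bundles over $\Sigma^\circ$. Since $Y(\chi')=\mathrm{Ad}_aY$, it sends $\sigma_\chi$ to $\sigma_{\chi'}a$. It thus extends over $D$ as $(x,g)\mapsto(x,ag)$, and there it carries $-Y\alpha$ to $-(\mathrm{Ad}_aY)\alpha$. Hence it carries $B_\chi$ to $B_{\chi'}$, and $A_\chi$ to $A_{\chi'}$. ∎

Let $U_\xi$ be the set of those $\chi\in U$ for which $P_\chi$ is isomorphic to $P$. For such a $\chi$, carry $A_\chi$ to $P$ by any isomorphism. Two choices differ by a gauge transformation, so we obtain a well defined map

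$$
S\colon U_\xi\to\mathcal A(\xi)/\mathcal G(\xi).
$$

By (4.2)(3), both $U_\xi$ and $S$ are $G$-invariant.

**Lemma 4.3.** *The set $U_\xi$ is open and closed in $U$. Each of its points has an open neighborhood $V$ on which $S$ lifts to a smooth embedding $s\colon V\to\mathcal A(\xi)$ satisfying $\rho(s(\chi))=a\chi a^{-1}$ for a fixed $a\in G$.*

*Proof.* For a small disc $D'$ about $Q$, the sheet of $\widetilde\Sigma^\circ$ through $\widetilde Q$ trivializes $\mathbf P$ over $U\times D'$, and $p_\chi$ is constant in this trivialization. Choose an auxiliary connection on $\mathbf P$ that equals the product connection near $U\times\{Q\}$.

Let $V\subseteq U$ be a coordinate ball centred at an arbitrary point $\chi_0$. Parallel transport along the radii of $V$, with the point of $\Sigma$ held fixed, gives isomorphisms $P_\chi\to P_{\chi_0}$. They are smooth in $\chi\in V$ and send $p_\chi$ to $p_{\chi_0}$. In particular, the isomorphism class of $P_\chi$ is locally constant, which proves the first assertion.

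If $\chi_0\in U_\xi$, compose these isomorphisms with a fixed isomorphism $P_{\chi_0}\to P$, and let $\widehat Qa$ be the image of $p_{\chi_0}$. Let $s(\chi)$ be the image of $A_\chi$. Then $s$ is a smooth lift of $S$, and $\rho(s(\chi))=a\chi a^{-1}$ by (4.2)(1). Now (2.2) gives

$$
\mathrm{dist}(\chi,\chi')\le C\,\|s(\chi)-s(\chi')\|_\infty\qquad(\chi,\chi'\in V).
$$

So $s$ is injective, has injective derivative, and has a continuous inverse on its image. Thus it is a diffeomorphism onto a finite dimensional submanifold of $\mathcal A(\xi)$. ∎

## 5. The inverse of the Wilson loop mapping

**Proposition 5.1.** *We have $\mathrm{Hom}_\xi(\Gamma,G)=\{\chi\in U_\xi:Y(\chi)=X\}$. The map $S$ sends this set into $N(\xi)$, and*

$$
S(\rho(A))=[A]\qquad\text{for every }A\in\mathcal N(\xi).
$$

*Proof.* Let $A\in\mathcal N(\xi)$ and $\chi=\rho(A)$. By (2.3)(1), $\chi\in U$ and $Y(\chi)=X$. By (4.2), the connections $A_\chi$ and $A$ have the same curvature $-X\,\mathrm{vol}$ and the same holonomies. By (2.3)(2), $(P_\chi,A_\chi)$ is isomorphic to $(P,A)$. This says that $\chi\in U_\xi$ and $S(\chi)=[A]$. By $G$-invariance, $\mathrm{Hom}_\xi(\Gamma,G)$ lies in the stated set.

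Conversely, let $\chi\in U_\xi$ with $Y(\chi)=X$, and let $s$ be a lift near $\chi$ as in (4.3). Then $s(\chi)\in\mathcal N(\xi)$ by (4.2)(2) and (1.2), and $\chi$ is conjugate to $\rho(s(\chi))$. ∎

*Proof of (3.1)(1).* The restriction of $S$ to $\mathrm{Hom}_\xi(\Gamma,G)$ is $G$-invariant and has continuous local lifts to $\mathcal N(\xi)$. It therefore induces a continuous map $S_\flat\colon\mathrm{Rep}_\xi(\Gamma,G)\to N(\xi)$. We have $S_\flat\rho_\flat=\mathrm{id}$ by (5.1), and $\rho_\flat S_\flat=\mathrm{id}$ by (4.3). ∎

*Proof of (3.1)(2).* If $h$ is an invariant smooth function on $G^{2\ell}$, then $h\circ\rho$ is gauge invariant, and it is smooth by (2.1). So composition with $\rho_\flat$ maps $C^\infty(\mathrm{Rep}_\xi(\Gamma,G))$ into $C^\infty(N(\xi))$. It is injective because $\rho_\flat$ is onto.

For surjectivity, let $f$ be a gauge invariant smooth function on $\mathcal A(\xi)$. Then $f\circ S$ is a well defined $G$-invariant function on $U_\xi$. It is smooth, since locally it equals $f\circ s$, and $s$ parametrizes a finite dimensional submanifold.

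Choose a smooth radial function $\kappa$ on $\mathfrak g$ with $\kappa(0)=1$ that vanishes outside the ball of radius $\varepsilon/2$. Put

$$
h(\chi)=\begin{cases}\kappa\big(Y(\chi)-X\big)\,f(S(\chi)),&\chi\in U_\xi,\\[2pt] 0,&\chi\notin U_\xi.\end{cases}
$$

The set $\{\chi\in U:|Y(\chi)-X|\le\varepsilon/2\}$ is the preimage of a compact set under $\chi\mapsto\chi(r)$, so it is compact. Its intersection with $U_\xi$ is compact by (4.3), and $h$ vanishes outside that intersection. Hence $h$ is a smooth invariant function on $G^{2\ell}$. By (5.1), $h(\rho(A))=f(A)$ for all $A\in\mathcal N(\xi)$. ∎

**Remark 5.2.** By (4.3) and (5.1), $\mathrm{Hom}_\xi(\Gamma,G)$ is compact, so the compactness of $N(\xi)$ is a consequence of the proof. It also follows that neither the topology of $N(\xi)$ nor the algebra $C^\infty(N(\xi))$ depends on which of the topologies of Section 1 is used.

**Remark 5.3.** In [11] the same notation serves for smooth objects and for their Sobolev completions. The two conventions give the same moduli space by a standard regularity theorem: on a closed surface, a Yang-Mills connection of class $H^k$, $k>1$, is carried to a smooth one by a gauge transformation of class $H^{k+1}$ (see [1, §14] and [15, Chapter 9]). Our proof then covers the completed spaces too. Lemma 2.1 holds for continuous connections, and $s$ takes values in the smooth ones. The identity $S(\rho(A))=[A]$ passes from smooth $A$ to all $A\in\mathcal N(\xi)$, since both sides are gauge invariant. Orbit types are also gauge invariant, so smooth representatives suffice in Section 6.

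## 6. The pieces

Let $A\in\mathcal N(\xi)$. If $\gamma A=A$, then $x_\gamma$ stabilizes $\rho(A)$. Conversely, suppose that $a$ stabilizes $\rho(A)$. Applying (2.3)(2) to $A$ with the two base points $\widehat Q$ and $\widehat Qa$ gives a $\gamma$ with $\gamma A=A$ and $x_\gamma=a$. Thus $\rho_\flat$ preserves orbit types. Being a homeomorphism, it carries pieces onto pieces.

In [11] the manifold structure of the pieces is part of the setting of the theorem. On $N(\xi)$ it is taken from [9], where the charts are finite dimensional submanifolds of $\mathcal A(\xi)$, and it is carried to $\mathrm{Rep}_\xi(\Gamma,G)$ by $\rho_\flat$. In such charts the members of $C^\infty(N(\xi))$ are smooth by definition. By (3.1)(2), those of $C^\infty(\mathrm{Rep}_\xi(\Gamma,G))$ are then smooth as well. This completes the proof of the theorem as formulated in [11].

To make the present account independent of [9], we also construct manifold structures on the pieces directly. We use a rank formula that goes back to Goldman [6].

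**Lemma 6.1.** *Let $L$ be a closed subgroup of $G$, with Lie algebra $\mathfrak l$, and let $\chi=(a_1,b_1,\dots,a_\ell,b_\ell)\in L^{2\ell}$. Let $I\subseteq\mathfrak l$ be the right translate of the image of the derivative at $\chi$ of the map $L^{2\ell}\to L$, $\chi\mapsto\chi(r)$. A vector $W\in\mathfrak l$ is orthogonal to $I$ if and only if it is fixed by all $\mathrm{Ad}_{a_j}$ and $\mathrm{Ad}_{b_j}$.*

*Proof.* For a single commutator, varying $a$ to $a\exp(tu)$ and $b$ to $b\exp(tv)$ shows that the image is

$$
I(a,b)=\mathrm{Ad}_a(1-\mathrm{Ad}_b)\,\mathfrak l+\mathrm{Ad}_{ab}(1-\mathrm{Ad}_a^{-1})\,\mathfrak l .
$$

So $W\perp I(a,b)$ exactly when $b$ fixes $\mathrm{Ad}_a^{-1}W$ and $a$ fixes $\mathrm{Ad}_b^{-1}\mathrm{Ad}_a^{-1}W$. Given the first condition, the second says that $a$ fixes $W$. Together they therefore say that both $a$ and $b$ fix $W$.

In general $I=\sum_j\mathrm{Ad}_{q_j}I(a_j,b_j)$, where $q_j$ is the product of the first $j-1$ commutators. A vector fixed by $a_i$ and $b_i$ for all $i<j$ is fixed by $q_j$. The assertion follows by induction on $j$. ∎

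We recall three standard facts about a smooth action of a compact Lie group on a finite dimensional manifold [2]:

- Stabilizers of points near $x$ are conjugate to subgroups of the stabilizer of $x$.
- The orbit map of an invariant subset is closed.
- If the action is free, the orbit space is a manifold and the orbit map is a submersion.

Note also that a closed subgroup of $G$ is never conjugate to a proper subgroup of itself, since conjugation preserves dimension and the number of components.

*Proof of (3.1)(3), without [9].* Let $K$ be the stabilizer of a point of $\mathrm{Hom}_\xi(\Gamma,G)$, with Lie algebra $\mathfrak k$, centralizer $L$ and normalizer $K'$. The fixed set of $K$ in $G^{2\ell}$ is $L^{2\ell}$. By the first fact, the points with stabilizer exactly $K$ form an open subset $M_K$ of $L^{2\ell}$.

At each $\chi\in M_K$, the vectors of $\mathfrak g$ fixed by all entries of $\chi$ form $\mathfrak k$. By (6.1), the map $\chi\mapsto\chi(r)$ has constant rank $\dim\mathfrak l-\dim(\mathfrak l\cap\mathfrak k)$ on $M_K$. By (5.1) and the constant rank theorem,

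$$
H_K=M_K\cap\mathrm{Hom}_\xi(\Gamma,G)=\{\chi\in M_K\cap U_\xi:\chi(r)=\exp X\}
$$

is a submanifold of $G^{2\ell}$. The compact group $K'/K$ acts freely on it, so $H_K/K'$ is a manifold.

The natural map from $H_K/K'$ to the set of points of orbit type $(K)$ in $\mathrm{Rep}_\xi(\Gamma,G)$ is a continuous bijection. It is closed, because $H_K=L^{2\ell}\cap G\cdot H_K$ is closed in $G\cdot H_K$. So it is a homeomorphism, and the pieces of type $(K)$ are the components of the manifold $H_K/K'$.

An invariant smooth function on $G^{2\ell}$ restricts to a $K'$-invariant smooth function on $H_K$, and so descends to a smooth function on $H_K/K'$. By (3.1)(1) and (3.1)(2), the map $\rho_\flat$ transfers these statements to $N(\xi)$. ∎

## References

1. M. F. Atiyah and R. Bott, *The Yang-Mills equations over Riemann surfaces*, Phil. Trans. R. Soc. London A **308** (1983), 523–615.
2. G. E. Bredon, *Introduction to compact transformation groups*, Academic Press, 1972.
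3. J.-L. Brylinski and P. Foth, *Moduli of flat bundles on open Kähler manifolds*, alg-geom/9703011.
4. P. Deligne, *Équations différentielles à points singuliers réguliers*, Lecture Notes in Math. **163**, Springer, 1970.
5. T. Diez and J. Huebschmann, *Yang-Mills moduli spaces over an orientable closed surface via Fréchet reduction*, J. Geom. Phys. **132** (2018), 393–414; arXiv:1704.01982.
6. W. M. Goldman, *The symplectic nature of fundamental groups of surfaces*, Adv. Math. **54** (1984), 200–225.
7. J. Huebschmann, *Holonomies of Yang-Mills connections for bundles on a surface with disconnected structure group*, Math. Proc. Camb. Phil. Soc. **116** (1994), 375–384.
8. J. Huebschmann, *The singularities of Yang-Mills connections for bundles on a surface. I. The local model*, Math. Z. **220** (1995); dg-ga/9411006.
9. J. Huebschmann, *The singularities of Yang-Mills connections for bundles on a surface. II. The stratification*, Math. Z. **221** (1996); dg-ga/9411007.
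10. J. Huebschmann, *Symplectic and Poisson structures of certain moduli spaces*, Duke Math. J. **80** (1995), 737–756; hep-th/9312112.
11. J. Huebschmann, *Smooth structures on certain moduli spaces for bundles on a surface*, J. Pure Appl. Algebra **126** (1998), 183–221; dg-ga/9411008. Numbering refers to the arXiv version.
12. L. C. Jeffrey, *Extended moduli spaces of flat connections on Riemann surfaces*, Math. Ann. **298** (1994), 667–692.
13. L. C. Jeffrey, *Group cohomology construction of the cohomology of moduli spaces of flat connections on 2-manifolds*, Duke Math. J. **77** (1995), 407–429; alg-geom/9404012.
14. D. A. Ramras, *The stable moduli space of flat connections over a surface*, Trans. Amer. Math. Soc. **363** (2011), 1061–1100; arXiv:0810.1784.
15. K. Wehrheim, *Uhlenbeck compactness*, EMS Series of Lectures in Mathematics, European Mathematical Society, 2004.
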